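# A short proof of the Caffarelli–Kohn–Nirenberg criterion with distributional pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chamorro, Lemarié-Rieusset and Mayoufi proved that the Caffarelli–Kohn–Nirenberg gradient criterion holds for dissipative solutions of the Navier–Stokes equations whose pressure is only a distribution. We give a short, self-contained proof. It rests on one linear Gronwall inequality across scales, valid without any smallness assumption. No regularity theorem for the Stokes or Navier–Stokes equations is used, and neither are singular integrals or compactness arguments.

## 1. Introduction

### 1.1. The theorem

Fix $\nu>0$. Let $Q=I\times B$, where $I$ is a bounded open interval and $B\subset\mathbb R^3$ is an open ball. For $z=(t,x)$ put
$$Q_r(z)=(t-r^2,t)\times B_r(x),\qquad Q_r^*(z)=(t-r^2,t+r^2)\times B_r(x).$$
We write $L^aL^b$ for $L^a_tL^b_x$. Given $f\in L^2(Q)$, a *weak solution* is a pair $u\in L^\infty L^2(Q)\cap L^2H^1(Q)$, $p\in\mathcal D'(Q)$ such that
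$$\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \operatorname{div}u=0\qquad\text{in }\mathcal D'(Q).$$
Its vorticity is $\omega=\operatorname{curl}u$.

Take $\gamma\in C_c^\infty(-1,1)$ and $\theta\in C_c^\infty(B_1(0))$, both of integral one. Let $w^\sharp$ denote the space-time convolution of $w$ with $\alpha^{-1}\varepsilon^{-3}\gamma(t/\alpha)\theta(x/\varepsilon)$. Following [3], define
$$\langle\operatorname{div}(pu)\rangle=\lim_{\varepsilon\to0}\lim_{\alpha\to0}\operatorname{div}(p^\sharp u^\sharp)\quad\text{in }\mathcal D'(Q).\tag{1}$$
Lemma 1 below shows in passing that this limit exists and does not depend on $\gamma,\theta$. Put
$$\mathcal E(w)=(\partial_t-\nu\Delta)|w|^2+2\nu|\nabla w|^2 .$$
The solution is *dissipative* if
$$M:=2f\cdot u-\mathcal E(u)-\operatorname{div}(|u|^2u)-2\langle\operatorname{div}(pu)\rangle\ \ge\ 0 .\tag{2}$$

**Theorem A** ([3, Theorem 1]). *There is $\varepsilon^*>0$, depending only on $\nu$, with the following property. Let $(u,p)$ be a dissipative solution on $Q$ with $f\in L^2H^1(Q)$. If $z_0\in Q$ and*
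$$\limsup_{r\to0}\frac1r\iint_{Q_r^*(z_0)}|\nabla u|^2<\varepsilon^*,$$
*then $u$ is bounded in a neighbourhood of $z_0$.*

We do not need the condition $\operatorname{div}f=0$ or the initial datum that appear in [3]. Our argument gives the following stronger statement.

**Theorem B.** *There is $\eta>0$, depending only on $\nu$, with the following property. Let $(u,p)$ be a dissipative solution on $Q$ with $f\in L^2(Q)$. Suppose that $z_0\in Q$ and*
$$\limsup_{r\to0}\,r^{-1/2}\|\omega\|_{L^2(Q_r(z_0))}<\eta.\tag{3}$$
*Then there are $R>0$, $D<\infty$ and an open neighbourhood $V$ of $z_0$ such that, with $r_j=2^{-j}R$,*
$$|u(z)|\le D\Big(1+\sum_{j\ge0}r_j^{-1/2}\|f\|_{L^2(Q_{r_j}(z))}\Big)\qquad\text{for a.e. }z\in V.\tag{4}$$

*Theorem B implies Theorem A.* Take $\varepsilon^*=\eta^2/2$. Since $|\omega|^2\le2|\nabla u|^2$, condition (3) holds. By Sobolev's inequality $f\in L^2L^6(Q)$, and by Hölder's inequality
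$$r^{-1/2}\|f\|_{L^2(Q_r(z))}\le Cr^{1/2}\|f\|_{L^2L^6(Q)}.$$
So the series in (4) is bounded uniformly in $z$. ∎

### 1.2. Previous proofs

For suitable weak solutions, whose pressure is an integrable function, the criterion is due to Caffarelli, Kohn and Nirenberg [2], building on Scheffer [13]. Other proofs were given by Lin [11], Vasseur [14], Kukavica [9], Wolf [16] and Wang [15]. Versions involving the vorticity are in [7, 16].

For distributional pressures, the known approaches are as follows.

* The proof in [3] adds a harmonic field to $u$ to obtain a solution of a second Navier–Stokes system, and estimates the new pressure and force. It transfers dissipativity through the Duchon–Robert formula [5]. It then invokes Kukavica's version of the Caffarelli–Kohn–Nirenberg theorem [9] to get a Morrey bound, and O'Leary's theorem [12] to get boundedness.
* The same authors give a shorter account in [4], the shortest I know. It has a simpler harmonic correction and rests on the same three results [5, 9, 12].
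* Wolf [17] had earlier proved partial regularity for his local suitable weak solutions, which are defined through the $L^q$ theory of the steady Stokes system. This class coincides with the dissipative one [4, 10].
* For $f=0$, Kwon [10] proves one-scale criteria for dissipative solutions. He uses the transfer lemma of [3] and a compactness argument for a perturbed system.

Albritton, Barker and Prange [1] also give a concise proof of a pressure-free criterion. It assumes $L^4$ smallness at one scale and smoothness before the final time, so it does not cover Theorem A.

### 1.3. What is new

The contribution is the proof, which simplifies the route of [3, 4] in three ways.

1. **There is no second Navier–Stokes system and no Duchon–Robert formula.** We keep $f-\omega\times u$ as the force in a Stokes system. The corrected velocity solves a Stokes system with the *same* force, so dissipativity transfers by subtracting two identities (Lemma 1).
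2. **One linear estimate replaces both regularity theorems.** The resulting energy inequality has a single flux term, which we bound by Minkowski's and Hölder's inequalities. This gives an explicit product bound for the local energy, at every centre and scale, with no smallness assumption (Proposition 2).
3. **There is no separate one-scale criterion and no Morrey bootstrap.** The product depends continuously on the centre. This spreads smallness from $z_0$ to a neighbourhood, and the same estimate then gives boundedness (Section 4).

Beyond basic real analysis, we use only the Sobolev inequality $H^1\subset L^6$, the explicit Newton and heat kernels, and Weyl's lemma with the mean value property.

Several ideas are borrowed, though no result about fluids is. Harmonic corrections come from [17, 3], and their construction by a time primitive from [4, §2]. The rotational form and the Bernoulli pressure have been used in this subject before, for example in [16, 6]. Testing with a backward heat kernel on dyadic cylinders goes back to [13, 2]. The form of (4) is in the spirit of the potential estimates of [8].

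Throughout, $C$ and $c$ denote positive constants that depend only on $\nu$.

## 2. Removing the distributional pressure

Since $(u\cdot\nabla)u=\omega\times u+\nabla|u|^2/2$, the equation reads
$$\partial_tu-\nu\Delta u+\nabla\big(p+\tfrac12|u|^2\big)=g,\qquad g:=f-\omega\times u.\tag{5}$$
We have $\omega\in L^2(Q)$ and $u\in L^\infty L^2(Q)\cap L^2L^6(Q)\subset L^3(Q)$. Hence $g\in L^2L^1(Q)\cap L^{6/5}(Q)$. Define
$$q(t,x)=\int_BK(x-y)\cdot g(t,y)\,dy,\qquad K(x)=\frac{x}{4\pi|x|^3}.\tag{6}$$
As $K$ is the gradient of the fundamental solution of $\Delta$, we have $\Delta q=\operatorname{div}g$ in $Q$. As $K\in L^{6/5}_{\rm loc}$, Minkowski's inequality gives $q\in L^2L^{6/5}(Q)$.

**Lemma 1.** *Let $(u,p)$ be a weak solution, let $B'\Subset B$ be a ball, and put $Q'=I\times B'$. The limit (1) exists on $Q'$ and does not depend on $\gamma,\theta$. Moreover $u=v+h$ on $Q'$, where*
$$h,\nabla h\in L^\infty(Q'),\qquad\operatorname{div}v=0,\qquad\operatorname{curl}v=\omega,$$
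*and*
$$\mathcal E(v)+2\operatorname{div}(qv)=2f\cdot v+2h\cdot(\omega\times v)-M.\tag{7}$$

*Proof.* The field $F=\nu\Delta u+g-\nabla q$ belongs to $L^2(I;H^{-2}(B))$ and is divergence free. By (5), $\partial_tu-F$ is a gradient. Therefore
$$Z(t)=u(t)-\int_{\inf I}^tF(s)\,ds$$
belongs to $L^\infty(I;H^{-2}(B))$ and satisfies $\operatorname{div}Z=0$ and $\partial_t\operatorname{curl}Z=0$. Put
$$h(t)=Z(t)-\frac1{|I|}\int_IZ(s)\,ds.$$
For a.e. $t$, the field $h(t)$ is divergence free and curl free, hence harmonic in $B$. By the mean value property, $h(t)=h(t)*\zeta$ on $B'$ for a fixed radial test function $\zeta$ with small support and integral one. Since $h$ is bounded in $H^{-2}(B)$, it follows that $h,\nabla h\in L^\infty(Q')$.

The field $v=u-h$ thus lies in $L^\infty L^2(Q')\cap L^2H^1(Q')$. It satisfies $\partial_tv=F$ and $\Delta v=\Delta u$, so
$$\partial_tv-\nu\Delta v+\nabla q=g.\tag{8}$$

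For smooth $w$ we have $\mathcal E(w)=2w\cdot(\partial_t-\nu\Delta)w$. Mollify (5) and (8), multiply them by $2u^\sharp$ and $2v^\sharp$ respectively, and subtract:
$$\mathcal E(u^\sharp)+\operatorname{div}\big((|u|^2)^\sharp u^\sharp\big)+2\operatorname{div}(p^\sharp u^\sharp)
=\mathcal E(v^\sharp)+2\operatorname{div}(q^\sharp v^\sharp)+2h^\sharp\cdot g^\sharp .$$
Let $\alpha\to0$ and then $\varepsilon\to0$. In both limits, mollifications converge strongly, locally, in Lebesgue spaces with finite exponents. On $Q'$ we have
$$u,v\in L^2H^1,\quad (|u|^2,u)\in L^{3/2}\times L^3,\quad (q,v)\in L^2L^{6/5}\times L^2L^6,\quad (h,g)\in L^6\times L^{6/5}.$$
So every term not containing $p$ converges in $\mathcal D'(Q')$ to the same expression without $\sharp$. Hence the limit (1) exists and does not depend on the mollifiers. By the definition of $M$,
$$2f\cdot u-M=\mathcal E(v)+2\operatorname{div}(qv)+2h\cdot g.$$
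Finally, $h\cdot g=h\cdot f-h\cdot(\omega\times v)$, because $h\cdot(\omega\times h)=0$. This gives (7). ∎

## 3. A linear estimate across scales

From now on the solution is dissipative. Fix $z_0\in Q$, and choose $R>0$ and $B'$ so that $Q^*_{2R}(z_0)\subset Q'$. Put $U=Q_R^*(z_0)$ and
$$A=1+\|h\|_{L^\infty(Q')}+R^{-3/2}\big(\|v\|_{L^\infty L^2(Q')}+\|\nabla v\|_{L^2(Q')}\big)+R^{-2}\|g\|_{L^2L^1(Q)}.$$
Since $M\ge0$, identity (7) gives
$$\mathcal E(v)+2\operatorname{div}(qv)\le2W|v|\quad\text{on }Q',\qquad W:=|f|+A|\omega|.\tag{9}$$

For $z=(t,x)\in U$ and $k\ge0$, let $r_k=2^{-k}R$, $B^k=B_{r_k}(x)$ and $Q^k=Q_{r_k}(z)\subset Q'$. We measure the energy, the vorticity and the force at scale $r_k$ by
$$e_k(z)=r_k^{-3/2}\big(\|v\|_{L^\infty L^2(Q^k)}+\|\nabla v\|_{L^2(Q^k)}\big),$$
$$\delta_k(z)=r_k^{-1/2}\|\omega\|_{L^2(Q^k)},\qquad \sigma_k(z)=r_k^{-1/2}\|f\|_{L^2(Q^k)}.$$
With this normalisation, the mean of $|v|^2$ over $Q^k$ is at most $e_k^2$.

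**Proposition 2.** *There is $C_*\ge1$, depending only on $\nu$, such that for all $z\in U$ and $n\ge0$,*
$$e_n(z)\le C_*\Big(A+\sum_{j<n}\sigma_j(z)\Big)\prod_{j<n}\big(1+C_*\delta_j(z)\big).\tag{10}$$

*Proof.* Translate so that $z=0$. Set
$$m_k=\max(A,e_0,\dots,e_k),\qquad b_k=\delta_km_k+\sigma_k,\qquad s_n=A+\sum_{j<n}b_j .$$
Note that $m_0=s_0=A$. We shall show that $m_n\le C_*s_n$.

We use three elementary bounds:
$$\|v\|_{L^2L^6(Q^k)}\le Cr_k^{3/2}m_k,\qquad \|W\|_{L^2L^{6/5}(Q^k)}\le Cr_k^{3/2}b_k,\qquad \|g\|_{L^2L^1(Q^k)}\le Cr_k^2b_k.\tag{11}$$
The first follows from Sobolev's inequality
$$\|v\|_{L^6(B_r)}\le C\big(\|\nabla v\|_{L^2(B_r)}+r^{-1}\|v\|_{L^2(B_r)}\big).$$
The second follows from Hölder's inequality and $\|W\|_{L^2(Q^k)}\le r_k^{1/2}b_k$. For the third, $|g|\le W+|\omega||v|$, so
$$\|g\|_{L^2L^1(Q^k)}\le Cr_k^{3/2}\|W\|_{L^2(Q^k)}+\|\omega\|_{L^2(Q^k)}\|v\|_{L^\infty L^2(Q^k)}\le Cr_k^2b_k.$$

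**Step 1: the oscillation of $q$.** For every $r>0$ and $y\in\mathbb R^3$,
$$\big\|K(\cdot-y)-\mathbf 1_{\{|y|\ge2r\}}K(-y)\big\|_{L^{6/5}(B_r(0))}\le\frac{Cr^{7/2}}{(r+|y|)^3}.\tag{12}$$
Indeed, if $|y|<2r$, the left side is at most $\|K\|_{L^{6/5}(B_{3r}(0))}=Cr^{1/2}$. If $|y|\ge2r$, then $|K(x-y)-K(-y)|\le Cr|y|^{-3}$ for $|x|<r$.

Put $c_k(t)=\int_{B\cap\{|y|\ge2r_k\}}K(-y)\cdot g(t,y)\,dy$. We have
$$(r_k+|y|)^{-3}\le R^{-3}+8\sum_{j\le k}r_j^{-3}\mathbf 1_{B^j}(y).$$
So Minkowski's inequality in (6), together with (12) and (11), gives
$$\|q-c_k\|_{L^2L^{6/5}(Q^k)}\le Cr_k^{7/2}\Big(R^{-3}\|g\|_{L^2L^1(Q)}+\sum_{j\le k}r_j^{-3}\|g\|_{L^2L^1(Q^j)}\Big)\le Cr_k^{5/2}\beta_k,\tag{13}$$
where
$$\beta_k=2^{-k}A+\sum_{j\le k}2^{j-k}b_j.$$
Clearly $b_k\le\beta_k$, and summing geometric series gives $\sum_{k\le n}\beta_k\le2s_{n+1}$.

**Step 2: the test function.** Fix once and for all $\chi\in C_c^\infty(Q_1^*(0))$, radial in $x$, with $0\le\chi\le1$ and $\chi=1$ on $Q_{1/2}(0)$. Given $n\ge0$, define for $t\le0$
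$$\Gamma(t,x)=(r_n^2-t)^{-3/2}\exp\Big(-\frac{|x|^2}{4\nu(r_n^2-t)}\Big),\qquad\phi(t,x)=\chi\Big(\frac t{R^2},\frac xR\Big)\Gamma(t,x).$$
Then $(\partial_t+\nu\Delta)\Gamma=0$. With $\rho=(r_n^2-t+|x|^2)^{1/2}$, we also have $\Gamma\le C\rho^{-3}$ and $|\nabla\Gamma|\le C\rho^{-4}$.

Partition $Q^0$ into the sets $S_k=Q^k\setminus Q^{k+1}$ for $0\le k<n$, and $S_n=Q^n$. On $S_k$ we have $\rho\ge r_k/2$. The function $(\partial_t+\nu\Delta)\phi$ vanishes on $Q^1$, and $\rho\ge R/2$ on $Q^0\setminus Q^1$. Hence
$$\begin{aligned}
&\phi\ge cr_n^{-3}&&\text{on }Q^{n+1},\\
&\phi\le Cr_k^{-3},\quad|\nabla\phi|\le Cr_k^{-4}&&\text{on }S_k,\\
&|(\partial_t+\nu\Delta)\phi|\le CR^{-5}&&\text{on }Q^0.
\end{aligned}\tag{14}$$

Since $\phi(t,\cdot)$ is constant on spheres centred at $0$ and $\operatorname{div}v=0$, the divergence theorem gives $\int_{B^k}v\cdot\nabla\phi\,dx=0$ for all $k$ and a.e. $t\in(-R^2,0)$. Each nonempty time slice of $S_k$ is either $B^k$ or $B^k\setminus B^{k+1}$. So we may replace $q$ by $q-c_k(t)$ when integrating $q\,v\cdot\nabla\phi$ over such a slice.

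**Step 3: the energy inequality.** Test (9) with $\phi$ times a smooth nonnegative approximation of $\mathbf 1_{\{t<\tau\}}$. For a.e. $\tau\in(-R^2,0)$ we obtain
$$\int_{B^0}(|v|^2\phi)(\tau)+2\nu\int_{-R^2}^\tau\!\int_{B^0}|\nabla v|^2\phi
\le\int_{-R^2}^\tau\!\int_{B^0}\Big(|v|^2(\partial_t+\nu\Delta)\phi+2q\,v\cdot\nabla\phi+2W|v|\phi\Big).$$
By (14), the first term on the right contributes at most $Ce_0^2\le CA^2$. By Step 2, Hölder's inequality, (11) and (13), the other two terms contribute on $S_k$ at most
$$C\Big(r_k^{-4}\|q-c_k\|_{L^2L^{6/5}(Q^k)}+r_k^{-3}\|W\|_{L^2L^{6/5}(Q^k)}\Big)\|v\|_{L^2L^6(Q^k)}\le C\beta_km_k .$$
These bounds do not depend on $\tau$. The lower bound for $\phi$ in (14) therefore yields
$$e_{n+1}^2\le CA^2+Cm_n\sum_{k\le n}\beta_k\le C_*\,m_n\,s_{n+1},\tag{15}$$
for some $C_*\ge1$ depending only on $\nu$.

**Step 4: Gronwall's inequality.** We have $m_0\le C_*s_0$. If $m_n\le C_*s_n$, then (15) and $s_n\le s_{n+1}$ give $e_{n+1}\le C_*s_{n+1}$, and so $m_{n+1}\le C_*s_{n+1}$. Thus $m_n\le C_*s_n$ for all $n$. It follows that
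$$s_{n+1}=s_n+\delta_nm_n+\sigma_n\le(1+C_*\delta_n)s_n+\sigma_n.$$
By induction,
$$s_n\le\Big(A+\sum_{j<n}\sigma_j\Big)\prod_{j<n}(1+C_*\delta_j).$$
Since $e_n\le m_n\le C_*s_n$, this proves (10). ∎

## 4. Proof of Theorem B

Set
$$\eta=\frac1{4C_*},\qquad\kappa=\frac{5}{4\sqrt2}<1,\qquad P_n(z)=\prod_{j<n}\big(1+C_*\delta_j(z)\big).$$
Each $P_n$ is continuous on $U$, because $|\omega|^2$ is integrable.

Since $\omega=\operatorname{curl}v$, we have $\delta_n\le\sqrt2\,r_ne_n$. Also $\sum_{j<n}\sigma_j\le3r_n^{-1/2}\|f\|_{L^2(Q)}$. So (10) gives a constant $D_0>0$, independent of $n$ and of $z\in U$, such that
$$\delta_n(z)\le y_n(z):=D_0\,2^{-n/2}P_n(z).\tag{16}$$
By definition $y_{n+1}=2^{-1/2}(1+C_*\delta_n)y_n$. Hence
$$\delta_n(z)\le\eta\quad\Longrightarrow\quad y_{n+1}(z)\le\kappa\,y_n(z).\tag{17}$$

By (3), $\delta_n(z_0)\le\eta$ for all large $n$, so $y_n(z_0)\to0$. Choose $N$ with $y_N(z_0)<\eta$. Then
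$$V=\{z\in U:\ y_N(z)<\eta\}$$
is an open neighbourhood of $z_0$. For $z\in V$, induction with (16) and (17) gives
$$\delta_n(z)\le y_n(z)\le\eta\,\kappa^{n-N}\qquad(n\ge N).$$
Consequently, for all $z\in V$ and all $n\ge0$,
$$P_n(z)\le P_N(z)\exp\Big(\frac{C_*\eta}{1-\kappa}\Big)\le\frac{2^{N/2}\eta}{D_0}\exp\Big(\frac{C_*\eta}{1-\kappa}\Big)=:D_1 .$$
Inserting this in (10), we get
$$\Big(\frac1{|Q_{r_n}(z)|}\iint_{Q_{r_n}(z)}|v|^2\Big)^{1/2}\le e_n(z)\le C_*D_1\Big(A+\sum_{j<n}\sigma_j(z)\Big)\qquad(z\in V).$$
The means on the left are convolutions of $|v|^2$ with an approximate identity. They converge to $|v|^2$ in $L^1(U)$, hence almost everywhere along a subsequence. Since $|u|\le|v|+A$, we obtain (4). This proves Theorem B, and with it Theorem A. ∎

## 5. Two remarks

**The classical criterion.** If $p\in L^{3/2}(Q)$, then $\langle\operatorname{div}(pu)\rangle=\operatorname{div}(pu)$, and (2) is the usual local energy inequality. If $f\in L^\ell(Q)$ with $\ell>5/2$, then $\sigma_j\le Cr_j^{2-5/\ell}\|f\|_{L^\ell(Q)}$, so the series in (4) is uniformly bounded. Sections 2–4 therefore also contain a complete proof of the gradient criterion for suitable weak solutions.

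**Smallness on average is enough.** Hypothesis (3) was used only to find one $N$ with $y_N(z_0)<\eta$. By the inequality of arithmetic and geometric means, $P_n(z_0)\le(5/4)^n$ whenever $\frac1n\sum_{j<n}\delta_j(z_0)\le\eta$. For such $n$ we have $y_n(z_0)\le D_0\kappa^n$. So (3) can be replaced by
$$\liminf_{n\to\infty}\frac1n\sum_{j<n}\delta_j(z_0)<\eta .$$
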